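\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On Lipschitz images of self-similar Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a self-similar set with the strong separation condition, and let $F$ be a totally disconnected self-similar set with the open set condition and the same dimension. We determine when $F$ is a Lipschitz image of $E$, with no restriction on the contraction ratios. The Moran equations of the two sets define two Laurent polynomials, and a Lipschitz surjection exists if and only if these polynomials share the irreducible factor that determines the dimension. This solves the Lipschitz image problem for strongly separated self-similar sets, which Balka and Keleti solved for homogeneous $E$. Among strongly separated sets of one dimension the relation turns out to be symmetric, and each class contains only countably many lists of ratios. We also show that it is strictly coarser than bi-Lipschitz equivalence, already for a generic set generated by two maps.
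\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic way to compare two metric spaces is to ask whether a Lipschitz map carries the first onto the second. Such a map cannot raise Hausdorff dimension, and the problem is most delicate when the dimensions agree. David and Semmes \cite{DS97} used this comparison to order fractals of a given dimension: $E$ \emph{looks down} on $F$ if a Lipschitz map sends a subset of $E$ onto a subset of $F$ of positive measure. Cubes lie low in this order, since every compact ultrametric space of positive $k$-dimensional measure can be mapped onto $[0,1]^k$ \cite{KMZ14}. Totally disconnected targets are more rigid, because a small piece of the domain cannot be spread across a large gap of the target.

We study this problem for self-similar sets (see \S\ref{S:prelim} for definitions). Under the strong separation condition, such a set is determined up to bi-Lipschitz equivalence by its contraction ratios. One therefore expects an answer in terms of the ratios alone.

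For injective maps there is a long history. Cooper and Pignataro \cite{CP88} and Falconer and Marsh \cite{FM92} found algebraic obstructions to bi-Lipschitz equivalence. Rao, Ruan, and Wang \cite{RRW12} treated multiplicatively independent ratios and systems of two maps, and Xi and Xiong \cite{XX13} treated commensurable ratios. Rao and Zhang \cite{RZ15} proved that the directional growth of the semigroup of ratios is an invariant. Between strongly separated sets of equal dimension, a bi-Lipschitz embedding already implies equivalence \cite{DWXX11}.

Much less is known without injectivity. Balka and Keleti \cite{BK24} showed that a strongly separated set $E$ can be mapped onto every self-similar set of smaller dimension. For strongly separated sets of equal dimension, they proved that if all the ratios of $E$ are equal, then $F$ is a Lipschitz image of $E$ exactly when the two sets are bi-Lipschitz equivalent. They asked whether this remains true for other $E$, and Ruan and Xiao \cite{RX} studied further special cases. To our knowledge, no criterion has been available for arbitrary ratios.

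\begin{question}[cf.\ \cite{BK24,DS97}]\label{ques}
Let $E$ and $F$ be strongly separated self-similar sets of the same dimension. When is $F$ a Lipschitz image of $E$? When does $E$ look down on $F$?
\end{question}

We answer both parts, and we allow the pieces of $F$ to touch. Let $s$ be the common dimension, and let $r_1,\dots,r_m$ and $t_1,\dots,t_n$ be the ratios of $E$ and $F$. The numbers $p_i=r_i^s$ and $q_j=t_j^s$ are their \emph{weights}. They generate a multiplicative group $\Gamma\subset(0,\infty)$, which is isomorphic to $\Z^k$ for some $k\ge1$. The group ring $\Z[\Gamma]$ is thus a ring of Laurent polynomials in $k$ variables. We write $[\gamma]$ for the monomial corresponding to $\gamma\in\Gamma$ and set
\[
 P=\sum_{i=1}^m[p_i],\qquad Q=\sum_{j=1}^n[q_j].
\]
A \emph{character} is a homomorphism $\chi:\Gamma\to(0,\infty)$. It extends to a ring homomorphism $\Z[\Gamma]\to\R$. If $\chi_0$ denotes the inclusion of $\Gamma$, the Moran equations for $s$ read $\chi_0(P)=\chi_0(Q)=1$.

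\begin{theorem}\label{thm:main}
Let $E$ be a self-similar set with the strong separation condition, and let $F$ be a totally disconnected self-similar set with the open set condition, both of dimension $s$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a Lipschitz map of $E$ onto $F$.
\item[(ii)] Some Lipschitz map from a subset of $E$ to $F$ has an image of positive $\mathcal H^s$-measure.
\item[(iii)] $1-P$ and $1-Q$ have a common factor $\beta\in\Z[\Gamma]$ with $\chi_0(\beta)=0$.
\item[(iv)] For every character $\chi$, one has $\chi(P)=1$ if and only if $\chi(Q)=1$.
\item[(v)] There is a nonzero $V\in\Z[\Gamma]$ with nonnegative coefficients such that $1-P$ divides $V(1-Q)$.
\end{enumerate}
Moreover, \textup{(ii)} implies \textup{(iii)--(v)} for every self-similar set $E$ of similarity dimension $s$, with no separation assumption.
\end{theorem}

Once the weights are expressed in a basis of $\Gamma$, condition (iii) is checked by computing one greatest common divisor. It is also symmetric in $E$ and $F$, which is far from evident for (i).

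\begin{corollary}\label{cor:countable}
Let $s>0$.
\begin{enumerate}
\item[(a)] If $E$ and $F$ are strongly separated and of dimension $s$, then $F$ is a Lipschitz image of $E$ if and only if $E$ is a Lipschitz image of $F$.
\item[(b)] Let $E$ be any self-similar set of similarity dimension $s$. Only countably many lists of ratios occur among its Lipschitz images that are self-similar, totally disconnected, satisfy the open set condition, and have dimension $s$. In particular, $E$ cannot be mapped onto all strongly separated sets of dimension $s$.
\end{enumerate}
\end{corollary}

\subsection{A comparison: bi-Lipschitz equivalence}

In view of Corollary~\ref{cor:countable}(a), one might suspect that the relation in Theorem~\ref{thm:main} is just bi-Lipschitz equivalence. It is not, and the difference is visible for almost every system of two maps.

\begin{theorem}\label{thm:example}
Let $x\in(0,1)$ be transcendental and let $y=1-x$. Let $E$ and $F$ be strongly separated self-similar sets of the same dimension, with weights
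\[
 (x,\,y)\qquad\text{and}\qquad(x^3,\,y^3,\,xy,\,xy,\,xy).
\]
Then each set is a Lipschitz image of the other, but they are not bi-Lipschitz equivalent.
\end{theorem}

Such sets exist in $\R$ in every dimension $s\in(0,1)$.

\subsection{Proof strategy and main tools}

The proof of necessity shares its maximal-stretching step with the argument by which Eriksson-Bique and Garg \cite{EG26} showed that a geodesic tree with bounded valence and uniformly separated branch points contains only countably many members of a certain one-parameter family. They pass to a place where the stretching is almost maximal, show that two subdivisions are synchronized there, and compare the typical lengths of their descendants. We apply maximal stretching to measure rather than length, and to maps that need not be injective. Our argument has three steps.

First, we blow up the given map and choose, among all maps of the resulting kind, one that stretches measure the most. No piece of it can stretch less, so it preserves measure up to a constant. Extremal arguments for bi-Lipschitz maps of Cantor sets go back to \cite{CP88,FM92}, and measure-preserving blow-ups appear in \cite{DS97}.

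The second step is where the lack of injectivity matters. The preimage of a piece of $F$ consists of boundedly many pieces of $E$, but these may lie far apart, so their relative sizes could take infinitely many values. However, their measures add up exactly to a prescribed number. This is a unit equation with positive terms, and the theorem on unit equations leaves only finitely many possibilities. Thus the two subdivisions are synchronized in $\Gamma$. We are not aware of an earlier use of unit equations in this problem.

Third, we compare typical pieces. Whereas a single law of large numbers is used in \cite{EG26}, we use all the Bernoulli measures defined by characters with $\chi(P)=1$. This gives (iv) near $\chi_0$, and hence (iii).

For sufficiency, Handelman's theorem on positive multiples of polynomials produces $V$. We read $V$ as a finite union of scaled copies of $E$ which splits according to the rule that generates $F$. This step is modelled on the theory of finite equivalence in symbolic dynamics \cite{Par77,MT91}.

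\subsection{Structure of the paper}
Section~\ref{S:prelim} fixes notation and states the two algebraic theorems that we quote. Section~\ref{S:forests} contains the maximal-stretching and synchronization arguments. In Section~\ref{S:poly} we study the factors of $1-P$. Theorem~\ref{thm:main} is proved in Section~\ref{S:proof}, and its consequences and Theorem~\ref{thm:example} in Section~\ref{S:bilip}.

\section{Preliminaries and background}\label{S:prelim}

We first describe the symbolic spaces that will serve as domains. We then isolate the one geometric feature of the target that is needed, and end with the algebraic tools.

\subsection{Notation and mappings}
All systems have at least two maps. For a finite word $u$, let $|u|$ be its length and $p_u$ the product of the weights of its letters. The symbols $q_w$ and $t_w$ have the same meaning. Set $p_*=\min_ip_i$.

Given $\gamma_1,\dots,\gamma_r>0$, the \emph{forest} $X=X(\gamma_1,\dots,\gamma_r)$ is the set $\{1,\dots,r\}\times\{1,\dots,m\}^{\N}$. Its $r$ copies of the sequence space are its \emph{trees}. The \emph{cylinder} $[l,u]$ consists of the sequences in the $l$-th tree that begin with $u$, and has \emph{weight}
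\[
 \mu([l,u])=\gamma_lp_u.
\]
This defines a Borel measure $\mu$ on $X$. For distinct $x,x'$ in one tree, let $\omega(x,x')$ be the weight of the smallest cylinder containing both. We put $\omega(x,x)=0$, and $\omega=\infty$ for points in different trees. Each tree carries the ultrametric $\omega^{1/s}$. We write $\Sigma_p=X(1)$, and define $\Sigma_q$ in the same way from $q_1,\dots,q_n$.

The \emph{$\varepsilon$-cells} of $X$ are the maximal cylinders of weight at most $\varepsilon$. They partition $X$ and have diameter at most $\varepsilon^{1/s}$. If every $\gamma_l$ is at least $p_*\varepsilon$, then every $\varepsilon$-cell has weight at least $p_*\varepsilon$.

\begin{lemma}\label{lem:extend}
A Lipschitz map from a nonempty subset of $\Sigma_p$ to a complete metric space has a Lipschitz extension to $\Sigma_p$.
\end{lemma}

\begin{proof}
Extend the map to the closure $A$ of its domain. For $x\notin A$, let $\rho(x)$ be the lexicographically first point of $A$ in the smallest cylinder that contains $x$ and meets $A$. Let $\rho$ be the identity on $A$. If a cylinder $C$ meets $A$, then $\rho(C)\subset C$, and otherwise $\rho$ is constant on $C$. Thus $\rho$ is a $1$-Lipschitz retraction onto $A$, and we compose with it.
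\end{proof}

\subsection{Self-similar sets and islands}
Let $\phi_1,\dots,\phi_n$ be contracting similarities of $\R^d$ with ratios $t_j$. The associated \emph{self-similar set} is the nonempty compact set $F=\bigcup_j\phi_j(F)$, and its \emph{similarity dimension} is the solution $s$ of $\sum_jt_j^s=1$. The \emph{strong separation condition} requires the sets $\phi_j(F)$ to be disjoint. The weaker \emph{open set condition} requires a nonempty open set $O$ whose images $\phi_j(O)$ are disjoint subsets of $O$.

We use the following standard facts \cite{Hut81,Sch94}. The coding map $\Sigma_q\to F$ is a Lipschitz surjection, and it is bi-Lipschitz under strong separation. Under the open set condition, $F\subset\overline O$, and $O$ can be chosen to meet $F$. In that case the image $\nu$ of the natural measure of $\Sigma_q$ is a positive multiple of $\mathcal H^s|_F$, and
\[
 \nu(B(z,\rho))\le C\rho^s,\qquad \nu(\phi_w(A))=q_w\,\nu(A)
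\]
for all balls, all words $w$, and all Borel sets $A\subset F$.

\begin{definition}[Island]
An \emph{island} is a nonempty compact set $K\subset F\cap O$ that is relatively open in $F$. We write $K_w=\phi_w(K)$.
\end{definition}

If $F$ is totally disconnected, then each point of $F\cap O$ has arbitrarily small compact and relatively open neighborhoods, so an island exists. From now on $F$ satisfies the open set condition and $K$ is a fixed island. We also fix a nonempty word $v$ with $\phi_v(F)\subset K$. In particular, $\nu(K)>0$.

\begin{lemma}\label{lem:island}
There are $\delta>0$ and $\kappa\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] A subset of $F$ of diameter at most $(\delta q_w)^{1/s}$ that meets $K_w$ is contained in $K_w$. The sets $K_w$ with $w$ of a given length are disjoint.
\item[(b)] Let $Y_N$ be the set of points of $F$ that lie in no $K_w$ with $|w|\ge N$. Then
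\[
 \nu\bigl(\{z:\dist(z,Y_N)\le\varepsilon^{1/s}\}\bigr)\le C_N\varepsilon^\kappa\qquad(0<\varepsilon<1).
\]
\item[(c)] Let $\lambda$ be a finite Borel measure on $F$ whose absolutely continuous part is $h\nu$. Then $\nu$-almost every $z$ lies in $K_w$ for infinitely many $w$, and $\lambda(K_w)/\nu(K_w)\to h(z)$ along these words.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta$ so that the closed $\delta^{1/s}$-neighborhood $U$ of $K$ lies in $O$ and meets $F$ only in $K$. If $w'\ne w$ have the same length, then $\phi_{w'}(F)\subset\overline{\phi_{w'}(O)}$ misses the open set $\phi_w(O)$. Hence $F\cap\phi_w(U)=K_w$, and (a) follows.

Since $\phi_{wv}(F)\subset K_w$, a coding of a point of $Y_N$ is, after its first $N$ letters, a concatenation of words $u\ne v$ of length $|v|$. Choose $\kappa\in(0,1)$ so that the sum of $q_u^{1-\kappa}$ over these words is at most $1$. Stop each concatenation when its weight first becomes at most $\varepsilon$. The resulting words $w$ satisfy $\sum_wq_w^{1-\kappa}\le1$ and $q_w\ge c\varepsilon$, so there are at most $C\varepsilon^{\kappa-1}$ of them. Thus $Y_N$ is covered by $Cn^N\varepsilon^{\kappa-1}$ sets of diameter at most $\varepsilon^{1/s}\diam F$. This gives (b).

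By (b), every $Y_N$ is $\nu$-null. If $z\in K_w$, then $K_w$ lies in $B(z,t_w\diam F)$ and carries a fixed proportion of the measure of this ball. So (c) follows from the Lebesgue differentiation theorem for Radon measures on $\R^d$.
\end{proof}

\subsection{Two algebraic theorems}
The first is the finiteness theorem for unit equations, due to Evertse and to van der Poorten and Schlickewei; see \cite{ESS02}.

\begin{theorem}\label{thm:unit}
Let $\Lambda$ be a finitely generated subgroup of $\C^*$ and let $N\ge1$. The equation $x_1+\dots+x_N=1$ has only finitely many solutions in $\Lambda^N$ for which no nonempty subsum vanishes.
\end{theorem}

For a nonzero $a\in\R[\Gamma]$ and a homomorphism $h:\Gamma\to\R$, the \emph{initial form} $\ini_h(a)$ is the sum of those terms of $a$ on which $h$ is largest. Note that $\ini_0(a)=a$ and $\ini_h(ab)=\ini_h(a)\ini_h(b)$.

\begin{theorem}[Handelman \cite{Han85}; see also \cite{DT01,ET01}]\label{thm:handelman}
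Let $a\in\R[\Gamma]$ be nonzero. Suppose that $\chi(\ini_h(a))\ne0$ for every homomorphism $h:\Gamma\to\R$ and every character $\chi$. Then some nonzero multiple of $a$ in $\R[\Gamma]$ has nonnegative coefficients.
\end{theorem}

\section{Lipschitz maps of forests}\label{S:forests}

The preimage of $K_w$ under a Lipschitz map is a union of cylinders which may be far from one another. We therefore work with forests and impose no condition between different trees. This gives a class of maps that is closed under zooming and under limits.

\subsection{The zooming rule}

\begin{definition}[Admissible map]
A map $g:X(\gamma_1,\dots,\gamma_r)\to K$ is \emph{admissible} if it is $1$-Lipschitz on each tree and $p_*\delta\le\gamma_l\le\delta$ for every $l$. Its \emph{mass} is $|g|=\gamma_1+\dots+\gamma_r$.
\end{definition}

Let $g:X\to F$ be $1$-Lipschitz on each tree of a forest with all $\gamma_l\ge p_*\delta$, and suppose that $g(X)$ meets $K_w$. By Lemma~\ref{lem:island}(a), the set $g^{-1}(K_w)$ is a union of $\delta q_w$-cells. Their weights lie in $[p_*\delta q_w,\delta q_w]$. Regard these cells as the trees of a new forest, divide all weights by $q_w$, and let
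\[
 g_w=\phi_w^{-1}\circ g
\]
on this forest. Distances in the domain and in the target have both been divided by $t_w$. Hence $g_w$ is admissible, its image is $\phi_w^{-1}(g(X)\cap K_w)$, and
\begin{equation}\label{eq:mass}
 |g_w|=\mu\bigl(g^{-1}(K_w)\bigr)/q_w.
\end{equation}

\begin{lemma}\label{lem:compact}
Every sequence of admissible maps of bounded mass has a subsequence along which the number of trees is constant, the weights converge, and the maps converge uniformly to an admissible map.
\end{lemma}

\begin{proof}
The domain of an admissible map $g$ has at most $|g|/(p_*\delta)$ trees. Pass to a subsequence with a fixed number of trees and convergent weights, and apply the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Maximally stretched maps}
An admissible surjection $g$ expands measure on average by the factor $\nu(K)/|g|$. Maximal stretching therefore means minimal mass. Set
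\[
 W=\{w:K_w\subset K\}.
\]

\begin{proposition}[maximal stretching]\label{prop:stretch}
Suppose that $f:\Sigma_p\to F$ is Lipschitz and $\nu(f(\Sigma_p))>0$. Then there is an admissible surjection $g:X\to K$ such that
\begin{equation}\label{eq:linear}
 g_*\mu=\frac{|g|}{\nu(K)}\,\nu|_K .
\end{equation}
In particular, $|g_w|=|g|$ for all $w\in W$.
\end{proposition}

\begin{proof}
We first show that admissible surjections exist. Regard $f$ as a map on $X(\gamma)$, where $\gamma\ge\delta$ is so large that $f$ is $1$-Lipschitz, and let $A$ be its image. Apply Lemma~\ref{lem:island}(c) to $\nu|_A$ and to $f_*\mu$ at a typical point of $A$. We obtain words $w_i$ for which
\[
 \frac{\nu(A\cap K_{w_i})}{\nu(K_{w_i})}\to1,\qquad
 \sup_i\frac{f_*\mu(K_{w_i})}{\nu(K_{w_i})}<\infty.
\]
By \eqref{eq:mass}, the maps $f_{w_i}$ have bounded mass, and the measures of their images tend to $\nu(K)$. Take a limit by Lemma~\ref{lem:compact}. Nonempty relatively open subsets of $K$ have positive measure, so the compact image of the limit is all of $K$.

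Uniform limits of surjections onto $K$ are surjective. By Lemma~\ref{lem:compact} again, there is an admissible surjection $g$ of minimal mass. For $w\in W$, the map $g_w$ is also an admissible surjection, so $|g_w|\ge|g|$. By \eqref{eq:mass}, this means that
\[
 \frac{g_*\mu(K_w)}{\nu(K_w)}\ge\frac{|g|}{\nu(K)}\qquad(w\in W).
\]
By Lemma~\ref{lem:island}(a), every sufficiently long word $w$ for which $K_w$ meets $K$ belongs to $W$. Lemma~\ref{lem:island}(c) now gives $g_*\mu\ge(|g|/\nu(K))\,\nu|_K$. Both measures have total mass $|g|$, so they are equal. The last assertion follows from \eqref{eq:mass}.
\end{proof}

\subsection{Synchronization of weights}
Fix a map $g:X(\gamma_1,\dots,\gamma_r)\to K$ as in Proposition~\ref{prop:stretch}. The numbers $\gamma_l$ were obtained as limits and need not belong to $\Gamma$. Let $\Gamma'$ be the group generated by $\Gamma$, the $\gamma_l$, and $|g|$.

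\begin{proposition}[synchronization]\label{prop:sync}
There is a finite set $D\subset\Gamma'$ such that, for every $w\in W$, the set $g^{-1}(K_w)$ is a disjoint union of at most $|g|/(p_*\delta)$ cylinders $C$, each with $\mu(C)/q_w\in D$.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_N$ be the $\delta q_w$-cells that make up $g^{-1}(K_w)$. Since $|g_w|=|g|$, we have $N\le|g|/(p_*\delta)$ and
\[
 \sum_{i=1}^N\frac{\mu(C_i)}{|g|\,q_w}=1.
\]
Every term belongs to the finitely generated group $\Gamma'$. The terms are positive, so no subsum vanishes. By Theorem~\ref{thm:unit}, only finitely many such equations occur.
\end{proof}

\section{A family of characters}\label{S:poly}

In this section we relate conditions (iii), (iv), and (v). After a choice of basis in $\Gamma$, the characters form the orthant $(0,\infty)^k$. Set
\[
 Z_P=\{\chi:\chi(P)=1\},\qquad Z_Q=\{\chi:\chi(Q)=1\}.
\]

\subsection{The principal factor}
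For every character $\chi$, the function
\begin{equation}\label{eq:line}
 \tau\longmapsto(\chi\chi_0^\tau)(P)=\sum_i\chi(p_i)\,p_i^\tau
\end{equation}
decreases from $\infty$ to $0$ with negative derivative. In logarithmic coordinates, $Z_P$ is therefore a smooth graph over $\R^{k-1}$. In particular, it is connected, and $1-P$ vanishes to first order at each of its points.

\begin{lemma}\label{lem:principal}
We can write $1-P=\beta_Pa$ in $\Z[\Gamma]$, where $\beta_P$ is irreducible and vanishes on $Z_P$, and $a$ vanishes at no character. Define $\beta_Q$ in the same way. The following are equivalent:
\begin{enumerate}
\item[(a)] $Z_Q$ contains a neighborhood of $\chi_0$ in $Z_P$;
\item[(b)] $\beta_P$ and $\beta_Q$ agree up to a unit;
\item[(c)] condition \textup{(iii)} of Theorem~\ref{thm:main};
\item[(d)] $Z_P=Z_Q$, which is condition \textup{(iv)}.
\end{enumerate}
\end{lemma}

\begin{proof}
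Factor $1-P$ into irreducibles. At each point of $Z_P$ exactly one factor vanishes, because the zero is simple. The zero sets of the factors thus partition $Z_P$ into finitely many closed sets. By connectedness only one is nonempty, which proves the first assertion.

An irreducible factor of $1-P$ that vanishes at $\chi_0$ must be $\beta_P$, and likewise for $Q$. Hence (b) and (c) are equivalent. Clearly (b) implies (d), and (d) implies (a).

Assume (a). If $\beta_P$ did not divide $1-Q$, the two polynomials would be coprime. Their common zeros in $(\C^*)^k$ would then form an algebraic set of dimension at most $k-2$, empty if $k=1$. Such a set contains no $(k-1)$-dimensional submanifold of $(0,\infty)^k$, contrary to (a). So $\beta_P$ divides $1-Q$. It vanishes at $\chi_0$, and (b) follows.
\end{proof}

\subsection{Positive multiples}

\begin{lemma}\label{lem:positive}
The cofactor $a$ divides a nonzero $V\in\Z[\Gamma]$ with nonnegative coefficients.
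\end{lemma}

\begin{proof}
Since $a$ vanishes at no character, we may assume that it is positive at all of them. Let $h:\Gamma\to\R$ be a homomorphism, with maximum $b$ on the support of $a$. For every $\chi$,
\[
 \chi(\ini_h(a))=\lim_{u\to\infty}e^{-ub}\,(\chi e^{uh})(a)\ge0.
\]
Suppose that equality holds at some $\chi$. The nonnegative smooth function $\tau\mapsto(\chi\chi_0^\tau)(\ini_h(a))$ then vanishes together with its derivative at $\tau=0$. The same is true with $\ini_h(1-P)$ in place of its factor $\ini_h(a)$. But $\ini_h(1-P)$ equals $1$, $-P'$, or $1-P'$, where $P'$ is a nonempty subsum of $P$. The first two have no zeros, and the third has only a simple zero on the line, as in \eqref{eq:line}. This is a contradiction.

By Theorem~\ref{thm:handelman}, there is $c\in\R[\Gamma]$ such that the coefficients of $ca$ are nonnegative and sum to $1$. With the support of $c$ fixed, these requirements form a finite system of linear conditions with rational coefficients. So there is a rational solution, and we clear denominators.
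\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

We introduce a family of measures in \S\ref{ss:setup}. In \S\ref{ss:aux} we use it to prove necessity, and we construct a surjection from $V$. The proof is assembled in \S\ref{ss:final}.

\subsection{Setup and terminology}\label{ss:setup}
Let $g:X\to K$, $\Gamma'$, and $D$ be as in Proposition~\ref{prop:sync}, and let $\chi\in Z_P$. The group $(0,\infty)$ is divisible, so $\chi$ extends to a homomorphism on $\Gamma'$. Since $\sum_i\chi(p_i)=1$, the formula
\[
 \mu_\chi([l,u])=\chi(\gamma_l)\,\chi(p_u)=\chi\bigl(\mu([l,u])\bigr)
\]
defines a finite Borel measure on $X$. By Proposition~\ref{prop:sync}, there is $A\ge1$, depending on $\chi$, such that
\begin{equation}\label{eq:compare}
 A^{-1}\chi(q_w)\le\mu_\chi\bigl(g^{-1}(K_w)\bigr)\le A\,\chi(q_w)\qquad(w\in W).
\end{equation}

\subsection{Auxiliary lemmas}\label{ss:aux}

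\begin{lemma}\label{lem:necessary}
If some Lipschitz map $\Sigma_p\to F$ has an image of positive $\nu$-measure, then $Z_Q$ contains a neighborhood of $\chi_0$ in $Z_P$.
\end{lemma}

\begin{proof}
We use the setup above. Let $\chi\in Z_P$ satisfy
\begin{equation}\label{eq:near}
 \chi(p_i)<p_i^{1-\kappa/2}\qquad(1\le i\le m).
\end{equation}
These inequalities define a neighborhood of $\chi_0$. We prove that $\chi(Q)=1$.

The words $vu$ with $|u|=N$ belong to $W$, and the corresponding sets $K_{vu}$ are disjoint. Summing the lower bound in \eqref{eq:compare} gives
\[
 \chi(q_v)\,\chi(Q)^N\le A\,\mu_\chi(X)
\]
for all $N$. Hence $\chi(Q)\le1$.

Suppose that $\chi(Q)<1$. By the upper bound in \eqref{eq:compare},
\[
 \sum_{w\in W}\mu_\chi\bigl(g^{-1}(K_w)\bigr)\le A\sum_{N\ge0}\chi(Q)^N<\infty.
\]
By the Borel--Cantelli lemma, for $\mu_\chi$-almost every $x$ the point $g(x)$ lies in $K_w$ for only finitely many $w\in W$. All sufficiently long words with $g(x)\in K_w$ belong to $W$. Consequently $\mu_\chi(g^{-1}(Y_N))>0$ for some $N$.

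Let $\varepsilon<\min\{1,\gamma_1,\dots,\gamma_r\}$, and let $\mathcal C$ be the family of $\varepsilon$-cells that meet $g^{-1}(Y_N)$. Their images lie within distance $\varepsilon^{1/s}$ of $Y_N$. By \eqref{eq:linear} and Lemma~\ref{lem:island}(b),
\[
 \sum_{C\in\mathcal C}\mu(C)\le A_1\varepsilon^\kappa.
\]
By \eqref{eq:near}, $\mu_\chi(C)\le A_2\,\mu(C)^{1-\kappa/2}$ for every cylinder $C$. The constants $A_1$ and $A_2$ do not depend on $\varepsilon$. Each cell has weight at least $p_*\varepsilon$, so
\[
 \mu_\chi\bigl(g^{-1}(Y_N)\bigr)\le A_1A_2\,(p_*\varepsilon)^{-\kappa/2}\,\varepsilon^\kappa .
\]
The right side tends to $0$ with $\varepsilon$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If condition \textup{(v)} holds, then there is a Lipschitz map of $\Sigma_p$ onto $\Sigma_q$.
\end{lemma}

\begin{proof}
Write $V=[\gamma_1]+\dots+[\gamma_r]$, with repetitions, and
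\[
 V-QV=(1-P)\,T,\qquad T\in\Z[\Gamma].
\]
Let $X=X(\gamma_1,\dots,\gamma_r)$. Let $X'=\{1,\dots,n\}\times X$ be the forest in which the $j$-th copy of $X$ has its weights multiplied by $q_j$.

For $\varepsilon>0$, let $R_\varepsilon$ be the additive map on $\Z[\Gamma]$ that sends $[\gamma]$ to the sum of $[\mu(C)]$ over the $\varepsilon$-cells $C$ of $X(\gamma)$. If $\gamma>\varepsilon$, then $R_\varepsilon([\gamma]P)=R_\varepsilon([\gamma])$. Fix $\varepsilon$ smaller than every element of the support of $T$. Then
\[
 R_\varepsilon(V)=R_\varepsilon(QV).
\]
In other words, there is a weight-preserving bijection between the $\varepsilon$-cells of $X$ and those of $X'$. Mapping each cell to its partner by replacing the prefix gives a homeomorphism
\[
 X\to X',\qquad x\mapsto(j(x),Sx).
\]
If $\omega(x,x')\le\varepsilon$, then $x$ and $x'$ lie in one cell, and so
\begin{equation}\label{eq:expand}
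 j(x)=j(x'),\qquad \omega(x,x')=q_{j(x)}\,\omega(Sx,Sx').
\end{equation}

Define $G:X\to\Sigma_q$ by $G(x)=j(x)\,j(Sx)\,j(S^2x)\cdots$. This map is continuous. Every finite word begins some $G(x)$, because $(j,S)$ is onto $X'$. By compactness, $G$ is surjective.

Let $x,x'$ lie in one tree, with $G(x)\ne G(x')$, and let $w$ be the longest common prefix of their images. By \eqref{eq:expand}, there is a least $i\le|w|$ with $\omega(S^ix,S^ix')>\varepsilon$. If $w'$ is the prefix of $w$ of length $i$, then
\[
 \omega(x,x')=q_{w'}\,\omega(S^ix,S^ix')>\varepsilon q_w.
\]
The distance between $G(x)$ and $G(x')$ is $q_w^{1/s}$. Thus $G$ is $\varepsilon^{-1/s}$-Lipschitz on each tree.

Finally, choose $r$ disjoint cylinders in $\Sigma_p$. Map them onto the $r$ trees of $X$ by deleting their prefixes, and then apply $G$. Send the rest of $\Sigma_p$ to a point. The map is Lipschitz on each of finitely many sets at positive mutual distances, so it is the required surjection.
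\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:final}
Since $\mathcal H^s(F)>0$, (i) implies (ii).

Assume (ii), where $E$ is any self-similar set of similarity dimension $s$. Compose the given map with the coding map $\Sigma_p\to E$ and apply Lemma~\ref{lem:extend}. This gives a Lipschitz map $\Sigma_p\to F$ whose image has positive $\nu$-measure. Since $F$ is totally disconnected, it has an island. Lemmas~\ref{lem:necessary} and~\ref{lem:principal} yield (iii) and (iv), and the latter lemma shows that these two conditions are equivalent.

Assume (iii). Then $1-P=\beta_Pa$ and $1-Q=\beta_Pb$ for some $b\in\Z[\Gamma]$. Take $V=ca$ as in Lemma~\ref{lem:positive}. We have $V(1-Q)=cb\,(1-P)$, which is (v).

Assume (v), and let $E$ be strongly separated. Then $E$ is bi-Lipschitz equivalent to $\Sigma_p$. By Lemma~\ref{lem:sufficient}, $\Sigma_p$ has a Lipschitz map onto $\Sigma_q$, which in turn has a Lipschitz map onto $F$. This proves (i). \qed

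\section{Consequences and bi-Lipschitz equivalence}\label{S:bilip}

We now draw the consequences of the criterion and compare it with the injective theory.

\subsubsection*{Relation to previous work}
For strongly separated sets, Falconer and Marsh \cite{FM92} proved that bi-Lipschitz equivalence forces the two groups of ratios to be commensurable. The invariance theorem of Rao and Zhang \cite{RZ15} is closely related to the necessity of (iv) in the same setting. Theorem~\ref{thm:main} obtains these restrictions without injectivity and without strong separation, and it provides a converse. It does not decide bi-Lipschitz equivalence. When $k=1$, condition (iv) holds automatically, so examples like that of Theorem~\ref{thm:example} with commensurable ratios can be read off from \cite{XX13}; see also \cite{RX}. In Theorem~\ref{thm:example} the ratios are incommensurable.

\subsection{Consequences of Theorem~\ref{thm:main}}

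\begin{proof}[Proof of Corollary~\ref{cor:countable}]
Part (a) holds because (iii) is symmetric.

For (b), let $F$ be such an image, so that (iv) holds. Let $\chi$ be a character that is trivial on the group $\Gamma_p$ generated by the $p_i$. Then $\chi_0\chi^\tau\in Z_P=Z_Q$ for every real $\tau$. Thus $\sum_jq_j\chi(q_j)^\tau$ is constant, and differentiating twice shows that $\chi(q_j)=1$ for all $j$. Hence $\Gamma/\Gamma_p$ is finite, and every $q_j$ is a product of rational powers of the $p_i$. This leaves countably many lists. On the other hand, perturbing a strongly separated system with equal ratios gives uncountably many lists in dimension $s$.
\end{proof}

\begin{corollary}
If two totally disconnected self-similar sets with the open set condition are bi-Lipschitz equivalent, then \textup{(iii)} holds. In particular, the groups generated by their weights both have finite index in $\Gamma$.
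\end{corollary}

\begin{proof}
Use the last assertion of Theorem~\ref{thm:main} and the preceding proof.
\end{proof}

The next corollary extends the rigidity theorem for independent ratios in \cite{RRW12} from equivalences to surjections.

\begin{corollary}
In Theorem~\ref{thm:main}, suppose that $p_1,\dots,p_m$ are multiplicatively independent and $n\le m$. Then $F$ is a Lipschitz image of $E$ if and only if $(q_j)$ is a permutation of $(p_i)$.
\end{corollary}

\begin{proof}
Only necessity needs proof. As above, $q_j=\prod_ip_i^{e_{ji}}$ with rational $e_{ji}$. By (iv), $\sum_j\prod_ix_i^{e_{ji}}=1$ on the open simplex $\{x_i>0,\ \sum_ix_i=1\}$. Each term is bounded, so $e_{ji}\ge0$, and the identity extends to the closed simplex. No term is constant. Evaluation at the $i$-th vertex shows that some term is a power $x_i^{e_i}$. Since $n\le m$, there are no other terms. On an edge we get $(1-t)^{e_i}+t^{e_{i'}}=1$, and letting $t\to0$ gives $e_{i'}=e_i=1$.
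\end{proof}

\begin{remark}
The semigroup and the ring generated by the weights do not suffice to decide the problem. Consider
\[
 (1/2,\,1/3,\,1/6)\qquad\text{and}\qquad(1/2,\,1/3,\,1/12,\,1/12).
\]
They generate the same semigroup and the same ring. The character that exchanges $1/2$ and $1/3$ gives $\chi(P)=1$ and $\chi(Q)=17/18$. So neither of the two strongly separated sets looks down on the other.
\end{remark}

\begin{remark}
Total disconnectedness of $F$ was used only to obtain an island. Some such hypothesis is needed. By a theorem of Remes \cite{Rem98}, a connected self-similar set of dimension $s$ with the open set condition is a $1/s$-H\"older image of $[0,1]$. The lexicographic distribution function is an $s$-H\"older map of $\Sigma_p$ onto $[0,1]$. Hence such a set is a Lipschitz image of every strongly separated set of dimension $s$. We do not treat disconnected targets without islands.
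\end{remark}

\subsection{Proof of Theorem~\ref{thm:example}}
The identity
\[
 1-X^3-Y^3-3XY=(1-X-Y)(1+X+Y+X^2+Y^2-XY),
\]
with $X=[x]$ and $Y=[y]$, shows that the second list sums to $1$ and that $1-P$ divides $1-Q$. By Theorem~\ref{thm:main}, each set is a Lipschitz image of the other.

Suppose that $f:\Sigma_q\to\Sigma_p$ is a bi-Lipschitz homeomorphism. We recall the classical argument of \cite{CP88,FM92}. Write $[w]$ for the cylinder of $\Sigma_q$ determined by $w$, and set $\theta(w)=\mu(f([w]))/q_w$. There is a constant $A$ such that $f([w])$ lies in a cylinder of weight at most $Aq_w$, while $f([w])$ and all the sets $f([wj])$ are unions of $(q_w/A)$-cells. These cells lie a bounded number of generations below that cylinder. Hence $\theta$ is bounded, and the ratios $\theta(wj)/\theta(w)$ take only finitely many values.

Choose $\eta>0$ so that none of these values lies in $(1,1+\eta]$, and choose $w$ with $(1+\eta)\theta(w)>\sup\theta$. Then $\theta(wj)\le\theta(w)$ for all $j$. Since $\theta(w)=\sum_jq_j\theta(wj)$, equality holds. By induction, $\theta$ is constant on the descendants of $w$.

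It follows that the additive group generated by the measures of the clopen subsets of $f([w])$ is
\[
 H=\theta(w)\,q_w\,\Z[x^3,y^3,xy].
\]
This group is also generated by the weights of the cylinders contained in $f([w])$, so $xH\subset H$. Therefore $x\in\Z[x^3,y^3,xy]$. Since $x$ is transcendental, there is a polynomial $\Phi$ with
\[
 z=\Phi\bigl(z^3,\,(1-z)^3,\,z(1-z)\bigr)\qquad\text{for all }z\in\C.
\]
At both $z=e^{i\pi/3}$ and $z=e^{-i\pi/3}$, the argument of $\Phi$ is $(-1,-1,1)$. This contradiction shows that $E$ and $F$ are not bi-Lipschitz equivalent. \qed

\end{document}
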